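\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\M{{\mathsf M}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\eq{{\mathbf e}_q}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Spherical maximal functions in dimension three]
{On discrete spherical maximal functions in dimension three}
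\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal averages over the integer points of the spheres
$x^2+y^2+z^2=n$, where $n$ is not divisible by $4$. In contrast with
higher dimensions, there are lacunary sequences of $n$, and even
arbitrarily sparse sequences of primes, whose maximal operator is
unbounded on $\ell^p(\Z^3)$ for every finite $p$. The same holds for every
set of positive density. Along all these sets, the pointwise ergodic
theorem fails for characteristic functions, in every free action of $\Z^3$.
The obstruction is local and we find its order of magnitude: modulo an odd
squarefree integer $m$, the spherical maximal operator has norm of order
$(m/\varphi(m))^{1/p}$ for every $p\ge 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

\subsection{The question in dimension three}
By the work of Stein~\cite{St} and Bourgain~\cite{Bo}, the spherical maximal
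operator is bounded on $L^p(\R^d)$ for $d\ge2$ and $p>d/(d-1)$. Along a
lacunary sequence of radii it is bounded for every $p>1$, see~\cite{Ca}.
We are concerned with the analogue of these results for the lattice $\Z^d$,
whose study goes back to Magyar~\cite{Ma1}.

We need the following objects.
\begin{itemize}
\item For an integer $n\ge1$, the sphere of radius $\sqrt n$ is
$$
\cS(n):=\{w\in\Z^d:~w_1^2+\cdots+w_d^2=n\}.
$$
\item If $\cS(n)\ne\emptyset$, the spherical average of a function $f$ on
$\Z^d$ is
$$
A_nf(x):=\frac1{\sharp\cS(n)}\sum_{w\in\cS(n)}f(x+w).
$$
\item To a set $\Lambda$ of such integers $n$ we attach the maximal operator
$$
\M_\Lambda f(x):=\sup_{n\in\Lambda}|A_nf(x)|.
$$
\item The set $\Lambda=\{n_1<n_2<\cdots\}$ is {\it lacunary\/} if
$\inf_j n_{j+1}/n_j>1$.
\end{itemize}

For $d\ge5$, Magyar, Stein and Wainger~\cite{MSW} proved that the maximal
operator over all $n$ is bounded on $\ell^p(\Z^d)$ exactly when $p>d/(d-2)$.
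Sparse sets of radii were taken up by Hughes~\cite{Hu}. Kesler, Lacey and
Mena~\cite{KLM} showed that, for $d\geq 5$, every lacunary $\Lambda$ gives a
bounded operator when $p>(d-2)/(d-3)$. Anderson and Madrid~\cite{AM} obtained
the range $p>(d+1)/(d-1)$ for $d\ge4$, the multiples of $4$ being excluded
when $d=4$. In the other direction, Zienkiewicz found that congruences
produce lacunary sets for which $\M_\Lambda$ is unbounded when
$p<d/(d-1)$, see~\cite{CH}.

From now on we take $d=3$. Here too the multiples of $4$ have to be excluded.
Indeed $\cS(4^k)$ has only six points, and this alone makes the full operator
unbounded for all finite $p$. We call $n$ {\it admissible\/} if
$n\not\equiv0,4,7\bmod 8$. For such $n$ the theorems of Gauss and Siegel give
$\sharp\cS(n)=n^{1/2+o(1)}$, so a point mass yields no obstruction for $p>3$.
Furthermore, Duke~\cite{Du} proved that the points of $\cS(n)$ become
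equidistributed on the sphere as $n$ grows through squarefree admissible
values. This leads to the following problem.

\begin{question}\label{q:main}
Is there a finite $p$ such that $\M_\Lambda$ is bounded on $\ell^p(\Z^3)$
\begin{itemize}
\item[(i)] when $\Lambda$ is the set of all admissible integers?
\item[(ii)] or at least for every lacunary set $\Lambda$ of admissible
integers?
\end{itemize}
\end{question}

The exponents of~\cite{MSW} and~\cite{AM} suggest the ranges $p>3$ and $p>2$,
respectively. We are not aware of an earlier answer to either part. We show
that both answers are negative.

Part~(i) is settled by an explicit example, made of spheres which are tangent
to a plane. We say that $w\in\Z^3$ is {\it primitive\/} if
$\gcd(w_1,w_2,w_3)=1$.

\begin{thm}\label{thm:odd}
For an integer $R\ge2$, let $\Lambda_R$ be the set of squares of the odd
integers in $(R,2R+1]$. There is a set $\cE\subseteq\Z^3$ with
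$$
\sharp\cE\ll R^3(\log R)^{-1/2}
$$
such that, for every integer point $x\in[1,R]^3$, some $n\in\Lambda_R$
satisfies $x+w\in\cE$ for all primitive $w\in\cS(n)$. For $1\le p<\infty$, the
norm of $\M_{\Lambda_R}$ on $\ell^p(\Z^3)$ is $\gg(\log R)^{1/(2p)}$.
\end{thm}

\begin{proof}
Let $\cE$ consist of the $y\in\Z^3$ with $|y_1|,|y_2|\le4R$ for which
$y_3+R$ or $y_3+R+1$ is a sum of two squares lying in $[1,5R]$. The bound on
$\sharp\cE$ follows from Landau's theorem (Lemma~\ref{lem:landau} below).

Given $x$, choose $c\in\{R,R+1\}$ so that $r=x_3+c$ is odd, and let
$w\in\cS(r^2)$ be primitive. As $r>1$, the integer $u=r+w_3$ satisfies
$0<u<2r\le 5R$, and
$$
u(u-2w_3)=w_1^2+w_2^2.
$$
If a prime $q\equiv3\bmod4$ divides $u$, then it divides $w_1$ and $w_2$, and
so it divides neither $w_3$ nor $u-2w_3$. Its exponent in $u$ is thus the same
as in $w_1^2+w_2^2$, and is even. Hence $u=x_3+w_3+c$ is a sum of two squares,
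and $x+w\in\cE$.

By Lemma~\ref{lem:hurwitz} below we deduce that
$\M_{\Lambda_R}\one_\cE(x)\ge\varphi(r)/r$. When $x_3$ runs over $[1,R]$, the
radius $r$ takes every odd value in $(R,2R]$. So the mean of
$\M_{\Lambda_R}\one_\cE$ over $[1,R]^3$ is $\gg1$, and H\"older's inequality
gives $\|\M_{\Lambda_R}\one_\cE\|_p\gg R^{3/p}$. We now divide by
$\|\one_\cE\|_p=(\sharp\cE)^{1/p}$.
\end{proof}

\subsection{Sparse sets of radii}
This example uses many radii of the same size, and it relies on $n$ being a
square. It says nothing about part~(ii), nor about squarefree $n$. To reach
these cases we only ask the spheres to be tangent to a plane modulo many
primes. Then the size of $n$ plays no role, and all that matters is the supply
of residue classes.

\begin{definition}\label{def:spread}
A set $\Lambda$ of admissible integers is {\rm well spread} if there exist
$\delta\in(0,1]$, a set $\cQ$ of odd primes with $\sum_{q\in\cQ}1/q=\infty$,
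and sets $\cT_q\subseteq\F_q$ with $\sharp\cT_q\ge\delta q$ for $q\in\cQ$,
having the following property. For every finite set $\cP\subseteq\cQ$, a
proportion at least $\delta$ of the elements of $\prod_{q\in\cP}\cT_q$ are
reductions of infinitely many $n\in\Lambda$.
\end{definition}

Since every $n\equiv1\bmod4$ is admissible, the following sets are well spread:
\begin{itemize}
\item any set of admissible integers of positive upper density, with
$\cT_q=\F_q$;
\item the set of primes $n\equiv1\bmod4$, with $\cT_q=\F_q^*$, by Dirichlet's
theorem;
\item the set $\{4P(j)+1:~j\ge1\}$, where $P$ is a non-constant polynomial with
non-negative integer coefficients, $\cT_q$ being the image of $4P+1$ modulo a
large prime $q$;
\item the lacunary set $\{4(j!+j)+1:~j\ge1\}$, with $\cT_q=\F_q$, because
$j!+j\equiv j\bmod m$ for $j\ge m$.
\end{itemize}

Our main result shows that for such sets no bound survives, even of restricted
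weak type.

\begin{thm}\label{thm:main}
Let $\Lambda$ be well spread. For every $\varepsilon\in(0,1)$ there is a finite
non-empty set $\cE\subseteq\Z^3$ such that
$$
\sharp\left\{x\in\Z^3:~\M_\Lambda\one_\cE(x)\ge1-\varepsilon\right\}
\ge\varepsilon^{-1}\,\sharp\cE .
$$
In particular, $\M_\Lambda$ is unbounded on $\ell^p(\Z^3)$ for every
$1\le p<\infty$.
\end{thm}

A well spread set has well spread subsets which grow as fast as we wish. To see
this, list the countably many residue classes which it meets infinitely often,
repeating each class infinitely many times, and pick $n_j$ very large in the
$j$-th class of the list. This answers Question~\ref{q:main}~(ii) in a strong
form.

\begin{cor}\label{cor:lac}
For every function $\Phi:\mathbb N\to\mathbb N$ there are primes
$n_1<n_2<\cdots$, congruent to $1$ modulo $4$ and satisfying
$n_{j+1}>\Phi(n_j)$, such that the operator $f\mapsto\sup_j|A_{n_j}f|$ is
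unbounded on $\ell^p(\Z^3)$ for every $1\le p<\infty$.
\end{cor}

We next turn to ergodic averages. For a measure preserving action
$(T^w)_{w\in\Z^3}$ on a probability space $(X,\mu)$, we write
$$
A^T_nf:=\frac1{\sharp\cS(n)}\sum_{w\in\cS(n)}f\circ T^w .
$$
In dimension $d\ge5$, Magyar~\cite{Ma2} proved that the corresponding averages
of $f\in L^2$ converge almost everywhere when the action is totally ergodic.
In dimension three they can diverge as badly as possible.

\begin{thm}\label{thm:erg}
Let $\Lambda$ be well spread and let $T$ be a free measure preserving action of
$\Z^3$ on a standard probability space $(X,\mu)$. There is a measurable set
$B\subseteq X$ such that, almost everywhere,
$$
\limsup_{n\in\Lambda,\ n\to\infty}A^T_n\one_B=1
\qquad\text{and}\qquad
\liminf_{n\in\Lambda,\ n\to\infty}A^T_n\one_B=0 .
$$
The sets $B$ with this property form a residual subset of the measure algebra
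of $(X,\mu)$.
\end{thm}

This applies, for instance, to Bernoulli shifts, with $\Lambda$ the set of all
admissible integers. Congruences to moduli with many prime factors were used by
Buczolich and Mauldin~\cite{BM} to disprove the pointwise ergodic theorem along
the squares in $L^1$. In Theorem~\ref{thm:erg} the divergence already occurs
for bounded functions.

Finally, we measure the local obstruction behind these results. For an odd
squarefree $m$ and $t\in\Z/m\Z$, let
$$
\cS_m(t):=\{w\in(\Z/m\Z)^3:~w_1^2+w_2^2+w_3^2=t\},
$$
and for a function $f$ on $(\Z/m\Z)^3$ put
$$
\M^{(m)}f(x):=\max_{t\in\Z/m\Z}\
\biggl|\frac1{\sharp\cS_m(t)}\sum_{w\in\cS_m(t)}f(x+w)\biggr| .
$$

\begin{thm}\label{thm:mod}
For every odd squarefree $m$ and every $2\le p<\infty$, the norm of $\M^{(m)}$
on $\ell^p((\Z/m\Z)^3)$ satisfies
$$
\frac23\left(\frac m{\varphi(m)}\right)^{1/p}\le\|\M^{(m)}\|_{p\to p}
\le\left(\frac m{\varphi(m)}\right)^{1/p}.
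$$
\end{thm}

Thus, for $p\ge2$, a single prime $q$ only contributes a factor close to
$1+1/(pq)$. Like Zienkiewicz, we use periodic functions and let the residue
class of $n$ depend on the centre of the sphere. In our range of $p$, however,
the gain has to be accumulated over many primes, through the divergence of
$\sum 1/q$.

\section{Conventions and classical tools}

\subsection{Conventions}
Throughout, $q$ denotes an odd prime and $p$ a Lebesgue exponent. We write
$(a/q)$ for the Legendre symbol, $\eq(a)=\exp(2\pi ia/q)$, and $v\cdot w$ for
the standard bilinear form in three variables. The constants implied by $O$,
$\ll$ and $\gg$ are absolute, except in \S\ref{sec:main}, where they may depend
on the parameter $\delta$ of Definition~\ref{def:spread}.

For squarefree $m$ we identify $\Z/m\Z$ with $\prod_{q\mid m}\F_q$. A subset
$\cE$ of $(\Z/m\Z)^3$ is also viewed as an $m$-periodic subset of $\Z^3$, and
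$\dens\cE$ is the proportion of residue classes which it occupies. Probability,
expectation and variance are denoted by $\PP$, $\EE$ and $\Var$.

\subsection{Sums of squares}
The next two facts are needed only for Theorem~\ref{thm:odd}. The first is due
to Landau~\cite{La}.

\begin{lemma}\label{lem:landau}
For $U\ge2$, there are $O(U(\log U)^{-1/2})$ sums of two squares in $[1,U]$.
\end{lemma}

\begin{lemma}\label{lem:hurwitz}
For odd $r\ge1$, the proportion of primitive vectors in $\cS(r^2)$ is at least
$\varphi(r)/r$.
\end{lemma}

\begin{proof}
By a formula of Hurwitz (see~\cite{Ol}), we have $\sharp\cS(r^2)=6h(r)$, where
$h$ is multiplicative and
$$
h(q^k)=\begin{cases}
q^k&\text{if }q\equiv1\bmod4,\\
q^k+2(q^k-1)/(q-1)&\text{if }q\equiv3\bmod4.
\end{cases}
$$
By M\"obius inversion, the proportion in question is
$\prod_{q^k\|r}(1-h(q^{k-1})/h(q^k))$. In both cases
$h(q^k)\ge q\,h(q^{k-1})$.
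\end{proof}

\subsection{Spheres over finite fields}
A plane section of a sphere has about $q$ points. The exception is a tangent
section, which is either a single point or a pair of lines.

\begin{lemma}\label{lem:section}
For every $t\in\F_q$ we have $\sharp\cS_q(t)=q^2+(-t/q)\,q$. Furthermore, let
$v\in\F_q^3$ satisfy $a=v\cdot v\ne0$, and put $\chi=(-a/q)$. Then, for every
$s\in\F_q$,
$$
\sharp\{w\in\cS_q(t):~s+v\cdot w=0\}=
\begin{cases}
q-\chi&\text{if }s^2\ne at,\\
q+\chi(q-1)&\text{if }s^2=at.
\end{cases}
$$
\end{lemma}

\begin{proof}
The first formula is~\cite[Theorem~6.27]{LN}. For the second one, write
$w=-(s/a)v+w'$ with $w'\in v^\perp$. The condition on $w'$ is
$w'\cdot w'=t-s^2/a$. Up to a square, the restriction of the form to the plane
$v^\perp$ has determinant $a$, and we apply~\cite[Theorem~6.26]{LN}.
\end{proof}

We also use a special case of Witt's extension theorem,
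see~\cite[Chapter~IV, Theorem~3]{Se}.

\begin{lemma}\label{lem:witt}
For every $t\in\F_q$, the orthogonal group $\mathrm O_3(\F_q)$ acts
transitively on $\cS_q(t)\setminus\{0\}$.
\end{lemma}

\subsection{Rokhlin towers}
The following form of Rokhlin's lemma is due to Conze~\cite{Co} and to
Katznelson and Weiss~\cite{KW}.

\begin{lemma}\label{lem:rokhlin}
Let $T$ be a free measure preserving action of $\Z^3$ on a standard probability
space $(X,\mu)$. For every integer $R\ge1$ and every $\eta>0$, there is a
measurable set $Y$ such that the sets $T^bY$, with $b\in\Z^3\cap[1,R]^3$, are
pairwise disjoint and their union has measure at least $1-\eta$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}
Theorems~\ref{thm:main} and~\ref{thm:erg} both follow from a statement about
periodic sets.

\begin{prop}\label{prop:periodic}
Let $\Lambda$ be well spread, let $\varepsilon\in(0,1)$ and let $N\ge1$. There
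exist an integer $m$, a finite set $\Lambda_0\subseteq\Lambda\cap[N,\infty)$
and two $m$-periodic sets $\cE,\cF\subseteq\Z^3$ such that
$$
\dens\cE\le\varepsilon,\qquad\dens\cF\ge1-\varepsilon,
$$
and $\M_{\Lambda_0}\one_\cE(x)\ge1-\varepsilon$ for every $x\in\cF$.
\end{prop}

To prove it, we choose at random a centre, a radius and a point of the
corresponding sphere. The centre is uniformly distributed modulo $m$. The point,
on the other hand, lies on a fixed plane modulo each $q\mid m$ either too often
or too rarely, and this confines it to a small set.

Let $\delta$, $\cQ$ and $\cT_q$ be as in Definition~\ref{def:spread}. After
removing finitely many primes from $\cQ$, we may suppose that $\delta q\ge3$ for
all $q\in\cQ$. We fix a finite set $\cP\subseteq\cQ$ and put
$$
m:=\prod_{q\in\cP}q\qquad\text{and}\qquad L:=\sum_{q\in\cP}\frac1q .
$$
The number $L$ can be made as large as we wish. We always assume that it is
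sufficiently large in terms of $\delta$, and we specify it in
\S\ref{sec:choice}.

\subsection{Choosing the radius modulo one prime}\label{sec:local}
Let $q\in\cP$. One of the two cosets of the squares in $\F_q^*$ contains at
least $(\sharp\cT_q-1)/2\ge\delta q/3$ elements of $\cT_q$. Let $\cT_q^*$ be
the intersection of $\cT_q$ with this coset, so that
$$
\kappa_q:=\sharp\cT_q^*/q\in[\delta/3,\,1/2].
$$
We fix $a_q$ in the same coset and a vector $v_q\in\cS_q(a_q)$, and we set
$\chi_q=(-a_q/q)$. For every $u\in\cT_q^*$ we select a square root $\rho_q(u)$
of $a_qu$. The map $\rho_q$ is injective and does not take the value $0$.

Since $\sharp\cT_q\le q$, the formula
$$
\nu_q(u):=\frac1{1-\kappa_q}
\left(\frac1{\sharp\cT_q}-\frac{\one_{\cT_q^*}(u)}q\right),
\qquad u\in\cT_q,
$$
defines a probability measure on $\cT_q$. We now construct a random pair
$(x_q,t_q)$. The vector $x_q$ is uniform in $\F_q^3$, and hence
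$$
s_q:=v_q\cdot x_q
$$
is uniform in $\F_q$. Given $x_q$, we distinguish two cases:
\begin{itemize}
\item if $s_q=\rho_q(u)$ for some $u\in\cT_q^*$, we take $t_q=u$;
\item otherwise, we draw $t_q$ according to $\nu_q$.
\end{itemize}
For every $u\in\cT_q$ we have
$$
\PP(t_q=u)=\one_{\cT_q^*}(u)/q+(1-\kappa_q)\nu_q(u)=1/\sharp\cT_q,
$$
so $t_q$ is uniform in $\cT_q$. The first case has probability $\kappa_q$, and
therefore
\begin{equation}\label{eq:tau}
\tau_q:=\PP\left(t_q\ne0\text{ and }s_q^2=a_qt_q\right)\ge\delta/3 .
\end{equation}
The value $s_q=0$ falls under the second case, which gives the second of the
bounds
\begin{equation}\label{eq:zero}
\PP(t_q=0)\le\frac1{\delta q}\qquad\text{and}\qquad
\PP(s_q=t_q=0)\le\frac2{\delta q^2}.
\end{equation}

\subsection{Combining the primes}
We take the pairs $(x_q,t_q)$, $q\in\cP$, to be independent. Then $x=(x_q)$ is
uniform in $(\Z/m\Z)^3$ and $t=(t_q)$ is uniform in $\prod_{q\in\cP}\cT_q$. Let
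$\cG$ be the set of elements of this product which are reductions of infinitely
many members of $\Lambda$. By hypothesis,
\begin{equation}\label{eq:G}
\PP(t\in\cG)\ge\delta .
\end{equation}
For each $u\in\cG$ we fix $n(u)\in\Lambda$ with $n(u)\ge N$ and
$n(u)\equiv u\bmod m$, and we define
$$
\Lambda_0:=\{n(u):~u\in\cG\}.
$$

Given $(x,t)$, we choose a random vector $w\in\cS_m(t)$ as follows. If
$t\in\cG$, it is the reduction of a uniformly chosen point of $\cS(n(t))$. If
$t\notin\cG$, it is uniform in $\cS_m(t)$.

We use no information on the distribution of $\cS(n)$ modulo $m$. Instead we
introduce a random rotation. Let $g=(g_q)$ be uniform in
$\prod_{q\in\cP}\mathrm O_3(\F_q)$ and independent of $(x,t,w)$, and put
$$
y:=x+gw\in(\Z/m\Z)^3 .
$$
Let $I_q$ be the indicator of the event that $v_q\cdot y_q=0$ and $t_q\ne0$,
and let $J_q$ be the indicator of the event that $v_q\cdot y_q=0$ and $t_q=0$.

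\begin{lemma}\label{lem:bias}
The variables $I_q$, $q\in\cP$, are independent, and
$$
\EE I_q=\frac{1+\chi_q\tau_q}q+O(q^{-2}),\qquad \EE J_q=O(q^{-2}).
$$
\end{lemma}

\begin{proof}
We have $v_q\cdot y_q=s_q+v_q\cdot g_qw_q$. Let us condition on $(x,t,w)$. The
vectors $g_qw_q$ are then independent. By Lemma~\ref{lem:witt}, the vector
$g_qw_q$ is uniform in $\cS_q(t_q)\setminus\{0\}$ whenever $w_q\ne0$, and this
is always the case when $t_q\ne0$.

So the $I_q$ are conditionally independent, and the conditional probability of
$I_q=1$ is a function $\pi_q(s_q,t_q)$ of $s_q$ and $t_q$ only. For every
$\cP'\subseteq\cP$, the independence of the pairs $(s_q,t_q)$ now gives
$$
\EE\prod_{q\in\cP'}I_q=\EE\prod_{q\in\cP'}\pi_q(s_q,t_q)
=\prod_{q\in\cP'}\EE I_q ,
$$
which proves that the $I_q$ are independent.

We have $\pi_q(s_q,0)=0$, while for $t_q\ne0$ Lemma~\ref{lem:section} yields
$$
\pi_q(s_q,t_q)=
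\begin{cases}
1/q+O(q^{-2})&\text{if }s_q^2\ne a_qt_q,\\
(1+\chi_q)/q+O(q^{-2})&\text{if }s_q^2=a_qt_q.
\end{cases}
$$
Taking expectations and using the first bound of~\eqref{eq:zero}, we obtain the
formula for $\EE I_q$.

Suppose now that $t_q=0$. If $w_q=0$, then $J_q=1$ forces $s_q=0$. If
$w_q\ne0$, then $g_qw_q$ is uniform in a set of $q^2-1$ vectors, and by
Lemma~\ref{lem:section} at most $2q$ of them give $J_q=1$. Hence
$$
\EE J_q\le\PP(s_q=t_q=0)+\frac{2q}{q^2-1}\,\PP(t_q=0),
$$
which is $O(q^{-2})$ by~\eqref{eq:zero}.
\end{proof}

\subsection{Accumulating the bias}
We now separate the law of $y$ from the uniform law by a second moment
argument, in the manner of Tur\'an~\cite{Tu} (compare also Kakutani's criterion
for the singularity of product measures~\cite{Ka}). For $z\in(\Z/m\Z)^3$ let
$$
Z(z):=\sum_{q\in\cP}\chi_q\left(\one_{v_q\cdot z_q=0}-\frac1q\right),
$$
and define
$$
\cE_0:=\{z\in(\Z/m\Z)^3:~Z(z)\ge\delta L/6\}.
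$$

\begin{lemma}\label{lem:separate}
We have $\dens\cE_0\ll L^{-1}$ and $\PP(y\notin\cE_0)\ll L^{-1}$.
\end{lemma}

\begin{proof}
When $z$ is uniform, the terms of $Z(z)$ are independent, with mean $0$ and
variance at most $1/q$. Chebyshev's inequality gives
$\dens\cE_0\le36/(\delta^2L)$.

For the second bound we write $Z(y)=Z_1+Z_2$, where
$$
Z_1=\sum_{q\in\cP}\chi_q\left(I_q-\frac1q\right)\qquad\text{and}\qquad
Z_2=\sum_{q\in\cP}\chi_qJ_q .
$$
From Lemma~\ref{lem:bias} and~\eqref{eq:tau} we deduce that
$$
\EE Z_1=\sum_{q\in\cP}\frac{\tau_q}q+O(1)\ge\frac{\delta L}3+O(1),
\qquad
\Var Z_1\le\sum_{q\in\cP}\EE I_q\ll L,
$$
and that $\EE|Z_2|\ll1$. As $L$ is large, the inequalities of Chebyshev and
Markov show that each of the events $Z_1<\delta L/4$ and $|Z_2|>\delta L/12$
has probability $O(L^{-1})$. Outside these events, $Z(y)\ge\delta L/6$.
\end{proof}

\subsection{Choice of the parameters}\label{sec:choice}
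By Lemma~\ref{lem:separate} and the independence of $g$ from $(x,t,w)$, there
is a fixed element $\gamma\in\prod_{q\in\cP}\mathrm O_3(\F_q)$ such that
$$
\PP(x+\gamma w\notin\cE_0)\ll L^{-1}.
$$
Put $\cE_1=\gamma^{-1}\cE_0$ and $x'=\gamma^{-1}x$. Then $x'$ is uniform in
$(\Z/m\Z)^3$, and
\begin{equation}\label{eq:E1}
\dens\cE_1\ll L^{-1},\qquad\PP(x'+w\notin\cE_1)\ll L^{-1}.
\end{equation}
Given $(x,t)$ with $t\in\cG$, the conditional probability of $x'+w\in\cE_1$ is
exactly $A_{n(t)}\one_{\cE_1}(x')$. This makes sense because $\cE_1$ is
$m$-periodic. Therefore
$$
\EE\left(\one_\cG(t)\bigl(1-A_{n(t)}\one_{\cE_1}(x')\bigr)\right)\ll L^{-1}.
$$
By Markov's inequality and~\eqref{eq:G}, the $m$-periodic set
$$
\cF_1:=\{z\in\Z^3:~\M_{\Lambda_0}\one_{\cE_1}(z)\ge1-\varepsilon\}
$$
satisfies
\begin{equation}\label{eq:F1}
\dens\cF_1=\PP(x'\in\cF_1)\ge\delta-O(\varepsilon^{-1}L^{-1}).
\end{equation}

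Let $k$ be the least positive integer with $(1-\delta/2)^k\le\varepsilon$. It
depends only on $\delta$ and $\varepsilon$. In view of~\eqref{eq:E1}
and~\eqref{eq:F1}, we can choose $\cP$ with $L$ so large that
$$
\dens\cE_1\le\varepsilon/k\qquad\text{and}\qquad\dens\cF_1\ge\delta/2 .
$$
If $b_1,\ldots,b_k$ are independent and uniform modulo $m$, a given point lies
outside all the sets $\cF_1+b_i$ with probability at most $(1-\delta/2)^k$. So,
for some choice of the $b_i$, the sets
$$
\cE=\bigcup_{i=1}^k(\cE_1+b_i)\qquad\text{and}\qquad
\cF=\bigcup_{i=1}^k(\cF_1+b_i)
$$
satisfy $\dens\cE\le\varepsilon$ and $\dens\cF\ge1-\varepsilon$. The averages
$A_n$ are positive operators which commute with translations, so
$\M_{\Lambda_0}\one_\cE\ge1-\varepsilon$ on $\cF$. This proves
Proposition~\ref{prop:periodic}.

\subsection{Concluding the proof}
We apply Proposition~\ref{prop:periodic} with $N=1$ and with $\varepsilon/4$ in
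place of $\varepsilon$. Let $H$ be an integer with $H^2\ge\max\Lambda_0$. For a
large integer $R$, put $\cE_R=\cE\cap[1,R]^3$. At every point of
$\cF\cap[1+H,R-H]^3$ we have
$$
\M_\Lambda\one_{\cE_R}\ge\M_{\Lambda_0}\one_{\cE_R}
=\M_{\Lambda_0}\one_{\cE}\ge1-\varepsilon .
$$
When $R$ is large enough there are at least $R^3/2$ such points, while
$\sharp\cE_R\le\varepsilon R^3/2$. Thus $\cE_R$ is non-empty and has the
required property. Finally,
$$
\|\M_\Lambda\one_{\cE_R}\|_p
\ge(1-\varepsilon)\,\varepsilon^{-1/p}\,\|\one_{\cE_R}\|_p ,
$$
and letting $\varepsilon\to0$ completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:erg}}

\subsection{Transfer to the probability space}
We first copy the periodic sets into a Rokhlin tower.

\begin{lemma}\label{lem:transfer}
Under the assumptions of Theorem~\ref{thm:erg}, for every $\eta\in(0,1/4)$ and
$N\ge1$ there are a finite set $\Lambda_0\subseteq\Lambda\cap[N,\infty)$ and a
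measurable set $C\subseteq X$ with
$$
\mu(C)\le\eta\qquad\text{and}\qquad
\int_X\max_{n\in\Lambda_0}A^T_n\one_C\,d\mu\ge1-4\eta .
$$
\end{lemma}

\begin{proof}
Let $m$, $\Lambda_0$, $\cE$ and $\cF$ be given by
Proposition~\ref{prop:periodic} with $\varepsilon=\eta$, and let $H$ be a
positive integer with $H^2\ge\max\Lambda_0$. We take a multiple $R$ of $m$ so
large that
$$
\cF_R=\cF\cap[1+H,R-H]^3
$$
has at least $(1-2\eta)R^3$ elements. With $Y$ as in Lemma~\ref{lem:rokhlin},
we define
$$
C=\bigcup_{b\in\cE\cap[1,R]^3}T^bY .
$$
Since $1-\eta\le R^3\mu(Y)\le1$, we have $\mu(C)\le\eta$. For $b\in\cF_R$ and
$n\in\Lambda_0$, the function $A_n^T\one_C$ equals $A_n\one_\cE(b)$ on $T^bY$.
Hence the integral is at least $(1-\eta)^2(1-2\eta)\ge1-4\eta$.
\end{proof}

\subsection{Concluding the proof}
We finish with the category argument of del Junco and Rosenblatt~\cite{dJR}.
The measure algebra of $(X,\mu)$ is complete for the distance
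$\mu(B\triangle B')$. For $k\ge1$, let $\cU_k$ be the family of the sets $B$
such that
$$
\int_X\max_{n\in\Lambda_0}A^T_n\one_B\,d\mu>1-\frac1k
$$
for some finite $\Lambda_0\subseteq\Lambda\cap[k,\infty)$. Replacing $B$ by
$B'$ changes this integral by at most $\sharp\Lambda_0\cdot\mu(B\triangle B')$,
so $\cU_k$ is open. It is also dense. Indeed, let $C$ be given by
Lemma~\ref{lem:transfer} with $N=k$ and any $\eta<1/(4k)$. For every $B$, the
set $B\cup C$ belongs to $\cU_k$ and is within distance $\eta$ of $B$.

Complementation is an isometry of the measure algebra. So the sets $B$ for
which both $B$ and $X\setminus B$ belong to all the $\cU_k$ form a residual
family, which is non-empty by Baire's theorem. For such $B$, dominated
convergence gives
$$
\int_X\limsup_{n\in\Lambda,\ n\to\infty}A^T_n\one_B\,d\mu
=\lim_{k\to\infty}\int_X\sup_{n\in\Lambda,\ n\ge k}A^T_n\one_B\,d\mu=1 .
$$
The upper limit is therefore $1$ almost everywhere. The same argument for
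$X\setminus B$ shows that the lower limit is $0$ almost everywhere.

\section{Proof of Theorem~\ref{thm:mod}}

\subsection{The upper bound}\label{sec:upper}
In this section all norms are taken with respect to the uniform probability
measure, which does not affect the norms of operators. We start with a prime
modulus $q$ and with $p=2$. As in the Euclidean case~\cite{St}, we majorise the
maximum by a square function. For $\xi\in\F_q^3\setminus\{0\}$ put
$$
F_\xi(t)=\sum_{w\in\cS_q(t)}\eq(\xi\cdot w).
$$
The sum
$$
\sum_{t\in\F_q}F_\xi(t)\,\eq(bt)=\sum_{w\in\F_q^3}\eq(b\,w\cdot w+\xi\cdot w)
$$
vanishes for $b=0$. For $b\ne0$ it is a product of three Gauss sums and has
modulus $q^{3/2}$. Parseval's identity gives
$\sum_t|F_\xi(t)|^2=q^2(q-1)$. Since $\sharp\cS_q(t)\ge q(q-1)$ by
Lemma~\ref{lem:section}, we obtain
\begin{equation}\label{eq:square}
\sum_{t\in\F_q}\left|\frac{F_\xi(t)}{\sharp\cS_q(t)}\right|^2\le\frac1{q-1}.
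\end{equation}

Write $f=c+f_0$, where $c$ is constant and $f_0$ has mean zero. We bound the
maximum of the squares of the averages of $f_0$ by their sum over $t$.
Plancherel's theorem and~\eqref{eq:square} then give
$\|\M^{(q)}f_0\|_2\le(q-1)^{-1/2}\|f_0\|_2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:prime}
\|\M^{(q)}f\|_2\le|c|+\frac{\|f_0\|_2}{\sqrt{q-1}}
\le\left(\frac q{q-1}\right)^{1/2}\|f\|_2 .
\end{equation}

Now let $m=q_1\cdots q_k$. Each $\cS_m(t)$ is the product of the spheres
$\cS_{q_i}(t)$. Hence, pointwise,
$$
\M^{(m)}f\le\M^{(q_1)}\cdots\M^{(q_k)}|f|,
$$
where each operator acts on its own variable. Applying~\eqref{eq:prime} in each
variable, we get the upper bound for $p=2$. For $p>2$, Jensen's inequality gives
$(\M^{(m)}f)^{p/2}\le\M^{(m)}(|f|^{p/2})$, and so
$$
\|\M^{(m)}f\|_p^p\le\bigl\|\M^{(m)}(|f|^{p/2})\bigr\|_2^2
\le\frac m{\varphi(m)}\,\|f\|_p^p .
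$$

\subsection{The lower bound}
For each $q\mid m$ we choose $a_q$ with $(-a_q/q)=-1$ and a vector
$v_q\in\cS_q(a_q)$. The set
$$
\cE=\{y\in(\Z/m\Z)^3:~v_q\cdot y_q\ne0\text{ for all }q\mid m\}
$$
has density $\varphi(m)/m$. Given $x$, take $t_q=(v_q\cdot x_q)^2/a_q$. By
Lemma~\ref{lem:section}, exactly one point of $x_q+\cS_q(t_q)$ lies on the
plane $v_q^\perp$. Consequently, for every $x$,
$$
\M^{(m)}\one_\cE(x)\ge\prod_{q\mid m}\left(1-\frac1{q(q-1)}\right)
\ge1-\sum_{j=1}^\infty\frac1{2j(2j+1)}=\log2>\frac23 .
$$
As $\|\one_\cE\|_p=(\varphi(m)/m)^{1/p}$, Theorem~\ref{thm:mod} follows.

\section{Comments}

The obstruction disappears in higher dimensions. In dimension $d\ge 3$, the
computation of \S\ref{sec:upper} gives $O(q^{2-d})$ on the right hand side
of~\eqref{eq:square}. For $d\ge4$ the product of the local norms therefore
converges, which is consistent with the positive results
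of~\cite{AM,KLM,MSW}.

The only property of the measure on $\cS(n)$ used in \S\ref{sec:main} is that
it is carried by the sphere. So Theorems~\ref{thm:main} and~\ref{thm:erg}
remain true when $A_n$ is defined by an arbitrary probability measure on
$\cS(n)$, for instance by the primitive points only. The sum of three squares
can also be replaced by any positive definite integral ternary quadratic form,
with a set $\Lambda$ of represented integers satisfying the condition of
Definition~\ref{def:spread}. It suffices to remove from $\cQ$ the primes of bad
reduction, and to multiply the arguments of the Legendre symbols in
Lemma~\ref{lem:section} and in \S\ref{sec:local} by the determinant of the form.

Our construction needs to prescribe $n$ almost independently modulo many primes.
It does not decide whether $\M_\Lambda$ is bounded on some $\ell^p(\Z^3)$ with
finite $p$ when $\Lambda$ is a geometric progression, such as the powers of $5$.

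Theorem~\ref{thm:mod} shows that the local obstruction grows very slowly for
$p\ge2$. It is thus natural to ask whether, for $p>3$, the maximal operator over
the admissible $n\le N$ has norm at most a power of $\log N$. By
Theorem~\ref{thm:odd}, some positive power is necessary.

\end{document}
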